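\documentclass[11pt,reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CFM}{\mathcal{FM}}
\newcommand{\CHom}{\mathcal{H}om}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\FS}{\mathfrak{S}}
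\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\Bl}{\mathrm{Bl}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FuM}{FM}

\begin{document}

\title[Hilbert--Chow classes and wall-crossing]
{Hilbert--Chow classes and the Fulton--MacPherson wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nesterov's wall-crossing formula between Hilbert
schemes of points and Fulton--MacPherson compactifications. Once the virtual
class is pushed forward to cycles and the points are labelled, each wall splits
into blow-ups of smooth varieties. The formula then follows by localisation on
the deformation to the normal cone.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Collisions of points}
Let $n$ points move on a smooth complex variety $X$ of dimension $d$. When some
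of them collide, there are two classical ways to record the limit:
\begin{itemize}
\item as a non-reduced subscheme of $X$, which leads to the Hilbert scheme
$\Hilb_n(X)$;
\item as distinct points on a degeneration of $X$ with bubbles, which leads to
the Fulton--MacPherson space $\FuM_{[n]}(X)$ of \cite{FM}.
\end{itemize}
Nesterov \cite{N1} combined them in a family of spaces
\[ \FuM^\epsilon_{n,[m]}(X), \quad \epsilon>0. \]
Here a cluster of length at most $1/\epsilon$ is recorded as a subscheme, a
longer one is spread out on a bubble, and there are $m$ additional markings.

\subsection{Wall-crossing}
The main result of \cite{N1}, Theorem 5.1 there and Theorem \ref{main} below,
computes the change of tautological integrals at a wall $\epsilon=1/n_0$ for
$d\leq 3$. The answer is given in terms of the $I$-function, an equivariant
integral over the Hilbert schemes of the tangent spaces of $X$.

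The difficulty is that several clusters of length $n_0$ can form at the same
time, each with its own scaling symmetry. In \cite{N1} this is handled by
Zhou's entangled tails \cite{Z2}. One blows up a stack of weighted
degenerations repeatedly, builds a master space over it, and proves that the
master space is proper. One then determines its fixed loci and their virtual
normal bundles, and shows that the contributions of the entanglement divisors
cancel. For several of these steps \cite{N1} refers to \cite{Z2,N3}.

We prove the theorem without any of these constructions. The proof covers all
walls, all insertions, and quasi-projective $X$ with a torus action. From
\cite{N1} we take only the definitions of the two sides of the formula.

\subsection{Method}
Clusters can be treated one at a time as soon as they can be told apart. We
therefore proceed as follows.
\begin{itemize}
\item We push the integrand forward along the Hilbert--Chow morphism. By
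Poincar\'e duality, this attaches a cohomology class $\Omega$ to any family of
labelled points, stable or not. On a bubble where all points sit at the origin,
$\Omega$ is the $I$-function up to an explicit factor, Section \ref{secHC}.
\item For labelled points, we can forbid the collision of a single set $J$ of
labels. This blows up a smooth variety $Y$ along a smooth centre $\Delta$, and
$\Delta$ is a space of the same kind with fewer labels, Section \ref{seclab}.
\item We apply the localisation formula to $\Omega$ on
$\Bl_{\Delta\times 0}(Y\times\p^1)$, Section \ref{secproof}. There are three
fixed loci, and the result has the form
\[ \int_Y\Omega=\int_{\Bl_\Delta Y}\Omega+|J|!\int_\Delta\Omega\cdot I_{|J|}(-\psi). \]
\end{itemize}
Iterating this identity gives a closed formula in every chamber, Theorem
\ref{closed}. The wall-crossing formula is obtained by regrouping its terms.

\subsection{Relations to other work}
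As far as we know, the proof in \cite{N1} is the only one in the literature.
The master-space method is extended to Gromov--Witten invariants of Hilbert
schemes in \cite{N2}. For quasimaps to projective space, Stephens \cite{St}
develops an alternative to entangled tails based on non-abelian localisation,
which we do not use.

Each of our three steps has precedents. Li \cite{Li} and Rennemo \cite{Ren}
ordered the points of a subscheme to prove universality theorems, and Okounkov
\cite{Ok} used the factorisation of Hilbert--Chow push-forwards in $K$-theory.
Our spaces of labelled points are variants of the weighted spaces of Hassett
\cite{Has} and Routis \cite{Rou}. Petersen \cite{Pet} observed that the latter
are blow-ups of one another along spaces of the same kind. Indexing stability
by simplicial complexes, and crossing one face at a time, is taken from Alexeev
and Guy \cite{AG}, who treated $\psi$-classes on weighted stable maps. The
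residue argument on a master space goes back to Kalkman \cite{Kal} and Thaddeus
\cite{Tha}, and Zhou \cite{Z1} applied it to one marking at a time. Our
contribution is to see that the class $\Omega$ reduces Nesterov's theorem to
this elementary setting.

\section{Spaces of weighted subschemes}

\subsection{Conventions}\label{secconv}
From now on, $X$ is a smooth quasi-projective complex variety of dimension
$1\leq d\leq 3$. It carries an action of a torus $T$, possibly trivial, such
that $X^T$ is projective. We write $H^*$ and $H_*$ for equivariant cohomology
and Borel--Moore homology with rational coefficients. For a torus $G$ acting on
$V$, these are computed degree by degree on the \emph{mixed spaces}
$V\times^G\BE$, where $\BE$ is a product of copies of $\BC^h\setminus 0$ with
$h\gg0$ \cite{EG1}. If $V$ is smooth and quasi-projective, then so are its
mixed spaces.

We also use an auxiliary torus $\BC^*_z$, with characters $\BC_{\pm z}$ of
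first Chern class $\pm z$. Localisation with respect to $\BC^*_z$ is performed
on the mixed spaces for $T$. It therefore produces Laurent series in $1/z$ with
$T$-equivariant coefficients. Projective bundles parametrise lines.

Every space over which we integrate is proper over a product $Q$ of symmetric
powers of $X$. To integrate a class, we push it to $Q$ and localise to the
projective scheme $Q^T$ \cite{EG2}. This operation commutes with proper
push-forward. By the virtual localisation formula \cite{GP}, it agrees with the
integral used in \cite{N1}.

\subsection{Fulton--MacPherson degenerations}\label{secFM}
We need the following facts from \cite{FM} and \cite[Section 2]{KKO}.

\smallskip
\noindent\textbf{(FM1)} An FM degeneration $q\colon W\to X$ is obtained from
$X$ by repeating one operation: blow up a smooth point $w$, and glue
$\p(T_wW\oplus\BC)$ to the exceptional divisor. The added components are called
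\emph{bubbles}. A bubble is an \emph{end component} if no later bubble is
attached to it, and is \emph{ruled} if exactly one is. Automorphisms of $W$ are
taken over $X$. One that preserves a bubble acts on it by a homothety composed
with a translation. Each end component contributes a subgroup
$\BC^d\rtimes\BC^*$, and each ruled component a subgroup $\BC^*$.

\smallskip
\noindent\textbf{(FM2)} The space $\FuM_{[h]}(X)$ carries a family $\CW_h$ with
sections $s_1,\dots,s_h$, and boundary divisors $D_J$ for $J\subseteq[h]$,
$|J|\geq2$. Two of these divisors meet only if their index sets are disjoint or
nested. The family $\CW_h$ is obtained from $\FuM_{[h]}(X)\times X$ by blowing
up the loci $s_i(D_J)$, $i\in J$, in order of decreasing $|J|$. The space
$\FuM_{[h+1]}(X)$ is the blow-up of $\CW_h$ along the sections, with
exceptional divisors $D_{\{i,h+1\}}$. The pullback of $D_J$ to it is
$D_J+D_{J\cup\{h+1\}}$.

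\smallskip
\noindent\textbf{(FM3)} A family of FM degenerations is, by definition,
\'etale locally a pullback of some $\CW_h$. Suppose a family has $h$ disjoint
sections in its smooth locus, and no fibre has a non-trivial automorphism
fixing them. Then it is locally a pullback of $(\CW_h,s_1,\dots,s_h)$. Families
form a smooth algebraic stack $\CFM(X)$ with separated diagonal, in which $W=X$
is a dense open point.

\smallskip
Let $\CU\to\CFM(X)$ be the smooth locus of the universal family. For a finite
set $S$, let $\CFM_S(X)$ be the fibre product of $S$ copies of $\CU$ over
$\CFM(X)$. This smooth stack parametrises degenerations with smooth points
$x_i$, $i\in S$, which may coincide. It carries maps and vector bundles
\[ \pi_i=q\circ x_i, \qquad \BT_i=x_i^*T_{\CU/\CFM(X)}, \qquad \BL_i=\BT_i^\vee. \]

\subsection{Stability}
\begin{defn}[\cite{N1}]\label{defeps}
Let $W$ be an FM degeneration, $Z\subset W$ a subscheme of length $n$, and
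$p_1,\dots,p_m$ distinct points of $W\setminus Z$, with $Z$ and all $p_j$ in
the smooth locus. These data are \emph{$\epsilon$-weighted} if
\begin{enumerate}
\item $Z$ has length at most $1/\epsilon$ at each point;
\item $Z$ has length greater than $1/\epsilon$ on each end component that
contains no $p_j$;
\item they have finitely many automorphisms.
\end{enumerate}
They form a substack
$\FuM^\epsilon_{n,[m]}(X)\subseteq\Hilb_n(\CU/\CFM_{[m]}(X))$.
\end{defn}

It is an open Deligne--Mumford substack, proper over $\Sym^n(X)\times X^m$;
this will be recovered in the proof of Lemma \ref{compare}. For $n=0$ it is
$\FuM_{[m]}(X)$. For $n>0$ and $\epsilon>1$ it is empty.

\subsection{Virtual classes}\label{secvir}
Let $U\to B$ be an open subset of the smooth locus of a family of FM
degenerations, or of a vector bundle of rank $d$, over a smooth base. Let $\CZ$
and $\CI$ be the universal subscheme and its ideal, and let
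\[ p\colon \Hilb_n(U/B)\times_BU\to\Hilb_n(U/B) \]
be the projection. If $d\leq2$, then $\Hilb_n(U/B)$ is smooth over $B$
\cite{Fog}, and its virtual class is the fundamental class. If $d=3$, the
virtual class comes from the relative perfect obstruction theory of ideal
sheaves \cite{Th,HT}, with virtual tangent complex
\begin{equation}\label{Tvir}
Rp_*R\CHom(\CI,\CI)_0[1].
\end{equation}
The trace-free complex $R\CHom(\CI,\CI)_0$ is supported on $\CZ$, so $U$ need
not be proper over $B$. These are the obstruction theories that define the two
sides of the wall-crossing formula.\footnote{Stability plays no role in their
construction. In fact, any pair $(W,Z)$ becomes $\epsilon$-weighted for small
$\epsilon$ after adding markings, which is a smooth base change.}

We use two general properties of virtual classes.

\smallskip
\noindent\textbf{(V1)} Relative virtual classes are compatible with products,
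and with Gysin pullback along flat morphisms and regular embeddings of smooth
bases \cite[Propositions 5.7 and 7.2]{BF}, \cite{Kr}.

\smallskip
\noindent\textbf{(V2)} On a quasi-projective scheme, the virtual class depends
only on the scheme and on the $K$-theory class of the virtual tangent complex
\cite[Theorem 4.6]{Sie}. This applies to relative theories over a smooth
variety $B$ by adding $T_B$.

\section{Tautological integrals}

\subsection{Descendents}\label{secdesc}
For $\gamma\in H^*(U)$ and $k\geq1$, set
\[ \tau_k(\gamma)=p_*(\ch_k(\CI)\cdot\gamma)\in H^*(\Hilb_n(U/B)). \]
Here $\ch_k(\CI)=-\ch_k(\CO_\CZ)$ is taken with support on $\CZ$ \cite{Iv}, and
$p_*$ is integration along the fibres. Thus $\tau_k(\gamma)$ commutes with base
change, depends only on a neighbourhood of $\CZ$, and is additive for disjoint
unions of subschemes. Classes on $X$ are pulled back to $U$ by $q$ without
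change of notation.\footnote{We omit $k=0$. The class
$\tau_0(\gamma)=\int_X\gamma$ is a scalar on the moduli spaces and counts as
zero in $I$-functions, so it factors out of both sides of Theorem \ref{main}.}

At a marking, we put
\begin{equation}\label{psi}
\psi_j=\big(\cc_1(\BL_j)+\pi_j^*\cc_1(X)\big)/d.
\end{equation}
On $\FuM_{[m]}(X)$ this is the class $\sum_{J\ni j}D_J$ used in
\cite{N1}.\footnote{The formula in \cite[Section 3.2]{N1} is printed with
$-\pi_j^*\cc_1(X)$. The sign in \eqref{psi} is the one that agrees with the
boundary expression given there, and with \cite[Section 2.6]{N2}. Example
\ref{excurve} shows that it is forced.} A \emph{marked insertion} is a linear
combination $\beta$ of classes $\prod_j\psi_j^{k'_j}\pi_j^*\gamma'_j$ with
$\gamma'_j\in H^*(X)$. For a polynomial $A$ in the classes $\tau_k(\gamma)$, we
write
\[
\langle A\mid\beta\rangle^\epsilon_n=\int_{[\FuM^\epsilon_{n,[m]}(X)]^\vir}A\cdot\beta,
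\qquad
\langle\beta\rangle^{\FuM}_m=\int_{\FuM_{[m]}(X)}\beta.
\]

\subsection{$I$-function}
Let $\BC^*_z$ scale the fibres of $T_X\otimes\BC_z\to X$, and set
\[ e(z)=e(T_X\otimes\BC_z)=\sum_i\cc_i(X)z^{d-i}. \]
Let $V_r$ be the fixed locus in $\Hilb_r(T_X\otimes\BC_z/X)$, with virtual
normal bundle $N^\vir$ and projection $\nu\colon V_r\to X$. The $I$-function is
\[
I_r(z,A)=e(z)\cdot\nu_*\left(\frac{A\cap[V_r]^\vir}{e(N^\vir)}\right)
\in H^*(X)(\!(z^{-1})\!).
\]
To insert it at the marking $j$, we discard the negative powers of $z$, pull
back by $\pi_j$, and put $z=-\psi_j$. The result is denoted by
$I_r(-\psi_j,A)$. A negative power of $z-\psi_j$ expands in negative powers of
$z$, so
\begin{equation}\label{const}
I_r(-\psi_j,A)=\text{the coefficient of $z^0$ in }\pi_j^*I_r(z-\psi_j,A).
\end{equation}

\section{Wall-crossing formula}

\subsection{Statement}
Fix classes $\gamma_1,\dots,\gamma_N\in H^*(X)$ and integers
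$k_1,\dots,k_N\geq1$. For $N'\subseteq[N]$, put
$\tau_{N'}=\prod_{i\in N'}\tau_{k_i}(\gamma_i)$. Odd classes are reordered with
the usual Koszul signs.

\begin{thm}[{\cite[Theorem 5.1]{N1}}]\label{main}
Let $1\leq n_0\leq n$, and let $\epsilon_-<1/n_0<\epsilon_+$ be close to
$1/n_0$. For every marked insertion $\beta$ at $m$ markings,
\begin{multline*}
\langle\tau_{[N]}\mid\beta\rangle^{\epsilon_-}_n
-\langle\tau_{[N]}\mid\beta\rangle^{\epsilon_+}_n\\
=\sum_{k\geq1}\frac1{k!}\sum_{(N',N_1,\dots,N_k)}
\Big\langle\tau_{N'}\Bigm|\beta\cdot\prod_{\ell=1}^k
I_{n_0}(-\psi_{m+\ell},\tau_{N_\ell})\Big\rangle^{\epsilon_+}_{n-kn_0}.
\end{multline*}
The inner sum runs over ordered decompositions of $[N]$ into disjoint, possibly
empty, subsets.
\end{thm}

\subsection{Closed formula}
Adjoin to the coefficients supercommuting variables $u_1,\dots,u_N$, where
$u_i^2=0$ and $u_i$ has the parity of $\gamma_i$. For the rest of the paper,
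\[
A=\prod_{i=1}^N\big(1+u_i\tau_{k_i}(\gamma_i)\big),\qquad I_r(z)=I_r(z,A).
\]
The class $A$ is even. It is multiplicative for disjoint unions of subschemes,
because the $\tau_k(\gamma)$ are additive and $u_i^2=0$.

\begin{thm}\label{closed}
For all $\epsilon>0$, all $n,m\geq0$, and every marked insertion $\beta$,
\[
\langle A\mid\beta\rangle^\epsilon_n=\sum_{k\geq0}\frac1{k!}
\sum_{\substack{n_1+\dots+n_k=n\\ 1\leq n_\ell\leq1/\epsilon}}
\Big\langle\beta\cdot\prod_{\ell=1}^kI_{n_\ell}(-\psi_{m+\ell})\Big\rangle^{\FuM}_{m+k}.
\]
\end{thm}

This is proved in Section \ref{secproof}. The case $m=0$, $\epsilon\leq1/n$ is
the formula for $\Hilb_n(X)$ in \cite[Corollary 5.2]{N1}.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{closed} to $\epsilon_-$, so that all parts are at most
$n_0$. Consider the terms with $k$ parts equal to $n_0$ and $l$ smaller parts.
Since the integrals are symmetric in the markings, we may list the parts equal
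to $n_0$ first. This replaces the factor $1/(k+l)!$ by $1/(k!\,l!)$. For fixed
$k$, the sum over the smaller parts is given by Theorem \ref{closed} for
$\epsilon_+$, with length $n-kn_0$ and $m+k$ markings. Hence
\[
\langle A\mid\beta\rangle^{\epsilon_-}_n=\sum_{k\geq0}\frac1{k!}
\Big\langle A\Bigm|\beta\cdot\prod_{\ell=1}^kI_{n_0}(-\psi_{m+\ell})
\Big\rangle^{\epsilon_+}_{n-kn_0}.
\]
Now take the coefficient of $u_1\cdots u_N$.
\end{proof}

\begin{example}\label{excurve}
Let $X$ be a projective curve, $n=n_0=2$ and $m=0$, and integrate
$\tau_2(1)^2$. Both moduli spaces are covered by $X^2$ with degree two. Let
$\Delta$ be the diagonal and $c=(\pi_1^*\cc_1(X)+\pi_2^*\cc_1(X))/2$. The class
$\tau_2(1)$ pulls back to $c+\Delta$ for $\epsilon_-$, and to $c-\Delta$ for
$\epsilon_+$. The left side of Theorem \ref{main} is therefore
$2\int_X\cc_1(X)$. On the right side, $I_2(z,\tau_2(1)^2)=2(z+\cc_1(X))$ and
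$\psi_1=0$ on $\FuM_{[1]}(X)=X$, which gives the same number.
\end{example}

\section{Hilbert--Chow classes}\label{secHC}

\subsection{Definition}
A \emph{smooth family} will mean a smooth morphism $U\to B$ of relative
dimension $d$ between smooth quasi-projective schemes, together with classes
$\gamma_1,\dots,\gamma_N\in H^*(U)$. If $d=3$, we require its Hilbert schemes
to admit relative perfect obstruction theories with virtual tangent complex
\eqref{Tvir}. By (V2), the virtual classes do not depend on the choice of these
theories. The requirement holds in the cases of Section \ref{secvir}, and it
passes to open subsets, base changes and mixed spaces.

Write
\[ H_n=\Hilb_n(U/B),\qquad \Sigma_n=\Sym^n(U/B)=U^n_B/\FS_n. \]
The Hilbert--Chow morphism $\rho\colon H_n\to\Sigma_n$ is proper. Since
$\Sigma_n$ is the quotient of a smooth scheme by a finite group, it satisfies
Poincar\'e duality with rational coefficients. So there is a unique class
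$\omega_n\in H^*(\Sigma_n)$ with
\begin{equation}\label{omega}
\omega_n\cap[\Sigma_n]=\rho_*(A\cap[H_n]^\vir).
\end{equation}

\begin{defn}
Let $x_L=(x_i)_{i\in L}$ be sections of $U\to B$, possibly overlapping, and let
$n=|L|$. Their \emph{Hilbert--Chow class} is the pullback of $\omega_n$ by the
section $\sum_ix_i\colon B\to\Sigma_n$,
\[ \Omega(U,x_L)=\Big(\sum_{i\in L}x_i\Big)^*\omega_n\in H^*(B). \]
\end{defn}

\subsection{Factorisation}
\begin{prop}\label{fact}
Hilbert--Chow classes have the following properties.
\begin{enumerate}
\item[(a)] They commute with pullback along any morphism $f\colon B'\to B$ of
smooth quasi-projective schemes.
\item[(b)] They do not change if $U$ is replaced by an open subset containing
the sections.
\item[(c)] If $L=L_1\sqcup L_2$, and the sections labelled by $L_1$ are
disjoint from those labelled by $L_2$, then
$\Omega(U,x_L)=\Omega(U,x_{L_1})\cdot\Omega(U,x_{L_2})$.
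\end{enumerate}
\end{prop}

\begin{proof}
(a) The morphism $f$ is a regular embedding followed by a smooth projection. It
therefore has a refined Gysin map $f^!$, which commutes with proper
push-forward and with cap products \cite[Chapters 6 and 19]{Ful}. By (V1),
$f^!$ preserves $[H_n]^\vir$. It also preserves $[\Sigma_n]$, which is the
push-forward of $[U^n_B]/n!$. Now apply $f^!$ to \eqref{omega}.

(b) Shrinking $U$ replaces $\Sigma_n$ by an open subset and $H_n$ by its
preimage.

(c) Let $a=|L_1|$ and $b=|L_2|$. There is a Cartesian square
\[
\begin{array}{ccc}
(H_a\times_BH_b)^\circ&\longrightarrow&H_n\\
\downarrow&&\downarrow\\
(\Sigma_a\times_B\Sigma_b)^\circ&\longrightarrow&\Sigma_n,
\end{array}
\]
where $\circ$ denotes the locus of pairs with disjoint supports. The horizontal
maps, given by union and by sum, are \'etale. Under the upper one, $A$ pulls
back to $A\boxtimes A$. For $d=3$, the complex \eqref{Tvir} pulls back to the
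direct sum of the complexes of the two factors. Indeed, $R\CHom(\CI,\CI)_0$ is
supported on the disjoint union of the two subschemes, and near each of them
$\CI$ is the ideal of that subscheme. By (V1) and (V2), the class $[H_n]^\vir$
then pulls back to the restriction of
\[ \delta^!([H_a]^\vir\times[H_b]^\vir), \]
where $\delta$ is the diagonal of $B$. For $d\leq2$, this holds by smoothness.

As in (a), $\delta^!([\Sigma_a]\times[\Sigma_b])=[\Sigma_a\times_B\Sigma_b]$.
Pushing forward along the vertical maps and using Poincar\'e duality, we find
that $\omega_n$ pulls back to $\omega_a\boxtimes\omega_b$ on
$(\Sigma_a\times_B\Sigma_b)^\circ$. The section $\sum_{i\in L}x_i$ factors
through this space.
\end{proof}

Suppose that a torus $G$ acts on a smooth family, compatibly with the sections,
the classes $\gamma_i$ and the obstruction theories. By (a), the Hilbert--Chow
classes of the mixed families $U\times^G\BE\to B\times^G\BE$ define an
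equivariant class. Proposition \ref{fact} holds for these classes, and (a) also
allows a change of torus. In particular, $\Omega$ is independent of $z$ if
$\BC^*_z$ acts trivially on the family.

\subsection{Vector bundles}
Let $0^r$ denote $r$ copies of the zero section of a vector bundle, and put
\[ \Omega_r(z)=\Omega(T_X\otimes\BC_z,0^r)\in H^*(X)[z]. \]

\begin{lemma}\label{Ifun}
For $r\geq1$, we have
\begin{equation}\label{IOmega}
r!\,I_r(z)=\Omega_r(z)/e(z)^{r-1}.
\end{equation}
Moreover, let $\pi\colon B\to X$ be an equivariant morphism from a smooth
quasi-projective variety, and let $\CL$ be an equivariant line bundle on $B$.
Then
\begin{equation}\label{twist}
\Omega(\pi^*T_X\otimes\CL,0^r)=\pi^*\Omega_r(z)\big|_{z=\cc_1(\CL)}.
\end{equation}
\end{lemma}

\begin{proof}
The $\BC^*_z$-fixed locus of $\Sigma_r=\Sym^r(T_X\otimes\BC_z/X)$ is the zero
section $\iota\colon X\to\Sigma_r$. So $\iota_*$ is an isomorphism after
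localisation. The virtual localisation formula \cite{GP} and the definition of
$I_r$ give
\[ \rho_*(A\cap[H_r]^\vir)=\iota_*\big(I_r(z)/e(z)\big). \]
Localisation on the vector bundle $(T_X\otimes\BC_z)^{\oplus r}$, which covers
$\Sigma_r$ with degree $r!$, gives $[\Sigma_r]=\iota_*(1/(r!\,e(z)^r))$. Hence
\[ \omega_r\cap[\Sigma_r]=\iota_*\big(\Omega_r(z)/(r!\,e(z)^r)\big). \]
The two displayed classes are equal by \eqref{omega}, which proves
\eqref{IOmega}.

For \eqref{twist}, let $B'\to B$ be the $\BC^*$-torsor associated with $\CL$.
On $B'$, the bundle $\CL$ becomes the standard character of the structure
group. The $\BC^*$-equivariant cohomology of $B'$ is $H^*(B)$, with equivariant
parameter $\cc_1(\CL)$. Apply Proposition \ref{fact}(a) to the two maps
$B'\to B$ and $B'\to X$.
\end{proof}

\section{Spaces of labelled points}\label{seclab}

\subsection{Bubbling}
Let $\CW\to B$ be a family of FM degenerations over a smooth variety, with
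sections $x_i$, $i\in S$, of its smooth locus $U$. Let $E\subset B$ be a smooth
divisor, and let $i_0\in J\subseteq S$. Assume that over $E$ the sections
labelled by $J$ are all equal to one section $x_\star$, and that the other
sections are disjoint from $x_\star$. We call
\[ \CW'=\Bl_{x_\star(E)}\CW\to B \]
the \emph{bubbling} of $\CW$ along $(E,J)$. Let $U'$ be its smooth locus.

\begin{lemma}\label{bubble}
The bubbling is a family of FM degenerations, and all sections lift to $U'$.
Moreover:
\begin{enumerate}
\item $\BT_i$ is replaced by $\BT_i(-E)$ for $i\in J$, and is unchanged for
$i\notin J$.
\item $U'|_E$ is the disjoint union of $U|_E\setminus x_\star(E)$ and the
vector bundle $\BT_\star\otimes\CO(-E)|_E$. For $i\in J$, the lift of $x_i$ is
the section of this bundle given by the derivative of $x_i-x_{i_0}$ in the
direction normal to $E$.
\item Bubbling commutes with restriction to smooth subvarieties of $B$
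transversal to $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work near a point $b\in E$. Let $t$ be an equation of $E$, and let
$y=(y_1,\dots,y_d)$ be \'etale fibre coordinates that vanish along $x_{i_0}$.
The centre of the blow-up is $t=y=0$. The smooth part of the new bubble lies in
the chart $y=tw$, where $w$ is a system of fibre coordinates. For $i\in J$, the
section $x_i$ lifts to $w=y(x_i)/t$, and $\partial_w=t\partial_y$. This gives
the lifts, (1) and (2). The sequence $(t,y)$ stays regular under any base
change after which $t$ is not a zero divisor. The blow-up commutes with such
base changes, which gives (3).

It remains to show that $\CW'$ is locally a pullback of a universal family.
Choose additional sections \'etale locally. By (FM3), we may then assume that
$\CW$ is pulled back from $\CW_h$, with $x_{i_0}$ the pullback of $s_1$. The
section $y=(t,0,\dots,0)$ meets $s_1$ exactly along the Cartier divisor $E$,
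and near $b$ it avoids the other $s_i$. By (FM2), it lifts to a morphism
\[ g\colon B\to\FuM_{[h+1]}(X),\qquad g^*D_{\{1,h+1\}}=E. \]
Again by (FM2), the boundary divisors through $g(b)$ are $D_{\{1,h+1\}}$ and
local pullbacks of boundary divisors of $\FuM_{[h]}(X)$. In the construction of
$\CW_{h+1}$ near $g(b)$, the blow-ups attached to the latter divisors produce
the pullback of $\CW_h$. The remaining blow-up, which comes last, has centre
$s_1(D_{\{1,h+1\}})$. It commutes with base change by $g$, as we saw above.
Hence $g^*\CW_{h+1}=\CW'$.
\end{proof}

\subsection{Stability}
A \emph{complex} $K$ on a finite set $S$ is a collection of subsets of $S$,
called \emph{faces}, which contains the empty set and all singletons, and is
closed under taking subsets. An element of $S$ is \emph{isolated} if it lies in
no face with two elements.

\begin{defn}
A point $(W,(x_i)_{i\in S})$ of $\CFM_S(X)$ is \emph{$K$-stable} if
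\begin{enumerate}
\item the labels at any point of $W$ form a face;
\item the labels on any end component do not form a face;
\item every ruled component carries a label.
\end{enumerate}
We denote the $K$-stable locus by $Y_K\subseteq\CFM_S(X)$.
\end{defn}

A $K$-stable object has no non-trivial automorphisms. Indeed, an automorphism
preserves every end component, hence every component, and it fixes at least two
labelled points or attaching points on each bubble. If all labels are isolated,
then $Y_K=\FuM_S(X)$.

Let $J$ be a maximal face with $|J|\geq2$. The \emph{deletion} $K\setminus J$
is the complex on $S$ obtained by removing the single face $J$. The
\emph{contraction} $K/J$ lives on the set $S/J$, in which $J$ is replaced by
one label $\star$. Its faces are the subsets whose preimages in $S$ are faces
of $K$. The label $\star$ is isolated, since $J$ is maximal.

\begin{prop}\label{blowup}
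The locus $Y_K$ is open in $\CFM_S(X)$. It is a smooth variety, projective over
$X^S$, and its universal family is quasi-projective. On $Y_K$,
\begin{equation}\label{Tpsi}
\BT_i\cong\pi_i^*T_X\otimes\CL_i^{-1}
\end{equation}
for equivariant line bundles $\CL_i$ with $\cc_1(\CL_i)=\psi_i$. For a maximal
face $J$ with $|J|\geq2$:
\begin{enumerate}
\item The locus $\Delta\subset Y_K$ where the $x_i$, $i\in J$, coincide is
$Y_{K/J}$. Its normal bundle is $\CN=\BT_\star^{\oplus J}/\BT_\star$.
\item $Y_{K\setminus J}=\Bl_\Delta Y_K$. Its universal family is the bubbling
along $(\widetilde E,J)$ of the pullback of the family on $Y_K$, where
$\widetilde E$ is the exceptional divisor.
\end{enumerate}
\end{prop}

\begin{proof}
If every subset of $S$ is a face, then there can be no end components, so
$Y_K=X^S$ and $\CL_i=\CO$. Any complex is reached from this one by successively
deleting maximal faces. We therefore assume the assertions up to \eqref{Tpsi}
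for $K$. We prove (1) and (2), and deduce these assertions for $K\setminus J$.

The locus $\Delta$ is the intersection of the open substack $Y_K$ with the
diagonal $\CFM_{S/J}(X)\subset\CFM_S(X)$. It is thus smooth, with the stated
normal bundle. By the definition of $K/J$, its points are the $K/J$-stable
objects. This proves (1).

Since $J$ is maximal, no other section meets $x_\star$ over $\Delta$. So Lemma
\ref{bubble} applies on $\Bl_\Delta Y_K$ and gives a morphism
\[ g\colon\Bl_\Delta Y_K\to\CFM_S(X). \]
We claim that $g$ is a bijection onto the isomorphism classes of
$(K\setminus J)$-stable objects. Such an object is of one of two types.
\begin{itemize}
\item No end component has label set $J$. By definition, these objects are the
points of $Y_K\setminus\Delta$.
\item Some end component has label set $J$. Contract it, and place the labels
of $J$ at the resulting smooth point. The new object is $K$-stable: if the
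adjacent component becomes an end component, then it was ruled, so its label
set now strictly contains $J$ and is not a face. We thus obtain a point of
$\Delta$.

Conversely, start from a point of $\Delta$, attach a bubble at $x_\star$, and
place the labels of $J$ on it, not all at one point. The result is
$(K\setminus J)$-stable, because an end component containing $x_\star$ must
have had a label outside $J$. Up to translation and homothety, the placements
form the fibre of $\p(\CN)=\widetilde E$. By Lemma \ref{bubble}(2), $g$ sends
each point of this fibre to the corresponding placement.
\end{itemize}
This proves the claim.

The objects in the image of $g$ have trivial automorphism groups. So $g$ is
representable, separated and quasi-finite. It is an isomorphism over the dense
open locus of distinct points on $X$, and its target is smooth. By Zariski's
main theorem, $g$ is an open immersion. This proves (2), together with the
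openness, smoothness and projectivity assertions for $K\setminus J$. Finally,
\eqref{Tpsi} persists by Lemma \ref{bubble}(1), and taking first Chern classes
in \eqref{Tpsi} gives $\cc_1(\CL_i)=\psi_i$.
\end{proof}

\subsection{Comparison with Hilbert schemes}
Let $K$ be a complex on $S=L\sqcup P$ in which all elements of $P$ are
isolated. We regard $P$ as the set of markings. For a marked insertion $\beta$
at $P$, put
\[ F(K,\beta)=\int_{Y_K}\Omega(U,x_L)\cdot\beta, \]
where $U$ is the smooth locus of the universal family.

\begin{lemma}\label{compare}
Let $\epsilon\leq1$, $|L|=n$ and $P=[m]$. Let $K$ be the complex whose faces
are the singletons and the subsets of $L$ with at most $1/\epsilon$ elements.
Then
\[ \langle A\mid\beta\rangle^\epsilon_n=F(K,\beta)/n!. \]
\end{lemma}

\begin{proof}
Put $\FB=\CFM_{[m]}(X)$, $Y=Y_K$ and $M=\FuM^\epsilon_{n,[m]}(X)$. Consider the
representable morphisms
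\[
\Hilb_n(\CU/\FB)\xrightarrow{\ \rho\ }\Sym^n(\CU/\FB)
\xleftarrow{\ \sigma\ }\CU^n_\FB=\CFM_S(X),
\]
where $\rho$ is proper and $\sigma$ is finite of degree $n!$. Since $Y$ is open
and $\FS_n$-invariant, its image $\Sigma=\sigma(Y)$ is open, and
$\sigma^{-1}(\Sigma)=Y$.

We claim that $\rho^{-1}(\Sigma)=M$. Suppose that the other conditions of
Definition \ref{defeps} hold. Then an end component without markings contains
at least two points of the support of $Z$. By (FM1), the finiteness of
automorphisms therefore says that each ruled component contains a marking or a
point of $Z$, and that no end component contains just one marking and nothing
else. So being $\epsilon$-weighted means exactly that the cycle of $Z$, once
labelled, is $K$-stable.

The stack $\Sigma$ has finite stabilisers, so it is Deligne--Mumford. It is
proper over $\Sym^n(X)\times X^m$, because its finite cover $Y$ is. The same
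then holds for $M$. Locally in the smooth topology, $\Sigma$ is a finite
quotient of a smooth scheme, so it satisfies Poincar\'e duality. Define
$\omega\in H^*(\Sigma)$ by $\omega\cap[\Sigma]=\rho_*(A\cap[M]^\vir)$. The
class $\beta$ is defined on $\Sigma$, and the projection formula gives
\[
\langle A\mid\beta\rangle^\epsilon_n=\int_\Sigma\omega\cdot\beta
=\frac1{n!}\int_Y\sigma^*\omega\cdot\beta.
\]

To identify $\sigma^*\omega$, we change base along the smooth morphism
$Y\to\FB$. Then $\Sigma\times_\FB Y$ is an open subset of $\Sym^n(U/Y)$, and
$M\times_\FB Y$ is its preimage in $\Hilb_n(U/Y)$. By (V1) and \eqref{omega},
the pullback of $\omega$ to $\Sigma\times_\FB Y$ is the restriction of
$\omega_n$. The section $\sum_{i\in L}x_i$ is the map
$(\sigma,\mathrm{id})\colon Y\to\Sigma\times_\FB Y$. Hence
$\sigma^*\omega=\Omega(U,x_L)$.
\end{proof}

\section{Proof of Theorem \ref{closed}}\label{secproof}

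\subsection{Crossing one face}
We keep the notation $K$, $S=L\sqcup P$ and $\beta$. In a contraction $K/J$,
the isolated label $\star$ is counted as a marking.

\begin{prop}\label{step}
If $J$ is a maximal face of $K$ with $r=|J|\geq2$, then
\[
F(K,\beta)=F(K\setminus J,\beta)+r!\,F\big(K/J,\ \beta\cdot I_r(-\psi_\star)\big).
\]
\end{prop}

\begin{proof}
Write $Y=Y_K$, $\Delta=Y_{K/J}$ and
$\widetilde Y=\Bl_\Delta Y=Y_{K\setminus J}$. Let $\BC^*_z$ act on $\p^1$ with
tangent weight $-z$ at $0$. Consider the smooth variety
\[ \BM=\Bl_{\Delta\times0}(Y\times\p^1), \]
with exceptional divisor $E=\p(\CN\oplus\BC_{-z})$. Pull the universal family
back from $Y$ to $\BM$, and bubble it along $(E,J)$. Let $U'$ be the smooth
locus of the result, and set
\[ \alpha=\Omega(U',x_L)\cdot\beta\in H^*_{T\times\BC^*_z}(\BM), \]
where $\beta$ is pulled back from $Y$. The $\BC^*_z$-fixed locus of $\BM$ has
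three parts.

\smallskip
\emph{The fibre $Y\times\infty$.} Its normal bundle has Euler class $z$. It
carries the universal family of $Y$ with the trivial action. By Proposition
\ref{fact}(a), $\alpha$ restricts to the integrand of $F(K,\beta)$.

\smallskip
\emph{The proper transform $\widetilde Y$ of $Y\times0$.} It meets $E$
transversally in $\widetilde E$, and its normal bundle has Euler class
$-z-\widetilde E$. By Lemma \ref{bubble}(3) and Proposition \ref{blowup}(2), it
carries the universal family of $Y_{K\setminus J}$ with the trivial action. The
bubbling does not affect $\pi_j$ or $\psi_j$ for $j\in P$. So $\alpha$
restricts to the integrand of $F(K\setminus J,\beta)$.

\smallskip
\emph{The section $\Delta=\p(\BC_{-z})$ of $E$.} Its normal bundle in $E$ is
$\CN\otimes\BC_z$, and $\CO(E)|_\Delta=\BC_{-z}$. By \eqref{Tpsi}, its normal
bundle in $\BM$ has Euler class
\[ -z\cdot e(\CN\otimes\BC_z)=-z\cdot\pi_\star^*e(z-\psi_\star)^{r-1}. \]
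By Lemma \ref{bubble}(2),
\[ U'|_\Delta=\big(U|_\Delta\setminus x_\star(\Delta)\big)\sqcup(\BT_\star\otimes\BC_z). \]
The sections labelled by $L\setminus J$ lie in the first part. Those labelled
by $J$ lie in the second part and are $\BC^*_z$-invariant, so they all equal
the zero section. Proposition \ref{fact}, together with \eqref{twist} and
\eqref{Tpsi}, gives
\[
\alpha|_\Delta=\Omega(U|_\Delta,x_{L\setminus J})\cdot\beta\cdot
\pi_\star^*\Omega_r(z-\psi_\star).
\]
By \eqref{IOmega}, the contribution of $\Delta$ to the localisation formula is
therefore
\[
-\frac{r!}{z}\cdot\Omega(U|_\Delta,x_{L\setminus J})\cdot\beta\cdot
\pi_\star^*I_r(z-\psi_\star),
\]
where $\Omega(U|_\Delta,x_{L\setminus J})$ and $\beta$ are independent of $z$.

\smallskip
The variety $\BM$ is proper over $X^S$, on which $\BC^*_z$ acts trivially. So
the push-forward of $\alpha$ to $X^S$ is a polynomial in $z$. By the
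localisation formula, the coefficients of $1/z$ in the push-forwards of the
three contributions sum to zero. We integrate this relation over $X^S$. Using
$1/(-z-\widetilde E)=-1/z+O(1/z^2)$ and \eqref{const}, we obtain
\[
F(K,\beta)-F(K\setminus J,\beta)-r!\,F\big(K/J,\ \beta\cdot I_r(-\psi_\star)\big)=0.
\qedhere
\]
\end{proof}

\subsection{Summing over faces}
\begin{prop}\label{sum}
We have
\[
F(K,\beta)=\sum_{\{J_1,\dots,J_k\}}\Big\langle\beta\cdot\prod_{\ell=1}^k
|J_\ell|!\,I_{|J_\ell|}(-\psi_{m+\ell})\Big\rangle^{\FuM}_{m+k},
\]
where $m=|P|$, and the sum runs over unordered partitions of $L$ into non-empty
faces of $K$.
\end{prop}

\begin{proof}
We use induction on the number of faces.

Suppose first that all labels are isolated. Then $Y_K=\FuM_S(X)$ and the
sections are disjoint, so $\Omega(U,x_L)=\prod_{i\in L}\Omega(U,x_i)$ by
Proposition \ref{fact}(c). We must show that $\Omega(U,x_i)=I_1(-\psi_i)$. Pull
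the universal family back to $Y_K\times\BA^1$, and bubble it along
$(Y_K\times0,\{i\})$. The Hilbert--Chow class of the section $x_i$ has the same
restriction to $Y_K\times1$ and to $Y_K\times0$. By Lemma \ref{bubble}(2) and
Proposition \ref{fact}(a),(b), this says that
\[ \Omega(U,x_i)=\Omega(\BT_i,0). \]
By \eqref{Tpsi} and \eqref{twist}, the right side is
$\pi_i^*\Omega_1(-\psi_i)$. This equals $I_1(-\psi_i)$, since
$I_1(z)=\Omega_1(z)$ is a polynomial by \eqref{IOmega}.

Otherwise, choose a maximal face $J$ with $|J|\geq2$. It is contained in $L$,
and both $K\setminus J$ and $K/J$ have fewer faces than $K$. The partitions of
$L$ in which $J$ is not a part are the partitions into faces of $K\setminus J$.
Those in which $J$ is a part correspond to the partitions of $L\setminus J$
into faces of $K/J$. The formula now follows from Proposition \ref{step} and
the induction hypothesis.
\end{proof}

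\begin{proof}[Proof of Theorem \ref{closed}]
If $n=0$, both sides equal $\langle\beta\rangle^{\FuM}_m$. If $n>0$ and
$\epsilon>1$, both sides vanish. In the remaining cases, apply Proposition
\ref{sum} to the complex of Lemma \ref{compare}. Ordering the parts of a
partition introduces the factor $1/k!$. There are $n!/(n_1!\cdots n_k!)$
ordered partitions of $L$ with parts of sizes $n_1,\dots,n_k$. This number
cancels the factors $|J_\ell|!$ in Proposition \ref{sum} and the factor $1/n!$
in Lemma \ref{compare}, which leaves the stated formula.
\end{proof}

\end{document}
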